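\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\title{Double Hurwitz numbers via a triangular recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SSS}{\mathcal{S}}

\theoremstyle{definition}
\newtheorem{dummy}{}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem*{maintheorem}{Main Theorem (Johnson; short form)}

\begin{document}

\begin{abstract}
We give a short elementary proof of Johnson's formula, which writes the
generating series of double Hurwitz numbers in a chamber as a sum, over
commutation patterns, of products of hyperbolic sines. Along the way we
express the same series as a sum over chains of subsets.

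The proof starts from permutations and uses neither characters nor the
infinite wedge. Applying the cut-and-join operator to one explicit
exponential gives a triangular linear system. Pairing off terms in its
solution produces the hyperbolic sines.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection{Double Hurwitz numbers}

Let $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ be partitions
of $d$, with their parts listed in any order. Consider connected genus $g$
covers of $\mathbb{P}^1$ with profiles $\mu$ and $\nu$ over $0$ and
$\infty$, simply branched over $r=2g-2+m+n$ given points and unbranched
elsewhere. The preimages of $0$ and $\infty$ are labeled, as in
\cite{GJV,J}. The number of these covers, each weighted by the inverse order
of its automorphism group, is the \emph{double Hurwitz number}
$H^r(\mu,\nu)$. All genera are collected in the series
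\[
H_{\mu,\nu}(z)=\sum_r H^r(\mu,\nu)\frac{z^r}{r!}.
\]

\subsubsection{}
Johnson \cite{J} found an algorithm that puts this series in closed form,
and used it to prove the Strong Piecewise Polynomiality conjecture of
Goulden, Jackson and Vakil \cite{GJV}. Our purpose is to give a simpler
proof of his formula. We obtain it term for term, for every chamber and
every ordering of the parts.

\subsubsection{}
Section \ref{sec-results} describes the formula, and Section
\ref{sec-technique} compares our method with earlier ones. The whole proof
is contained in Section \ref{sec-cj}, which derives a linear recursion, and
Section \ref{sec-main}, which solves it. Section \ref{sec-cons} records two
consequences.

\subsection{Statement of Results}\label{sec-results}

\subsubsection{Chambers}
Let $N=\{1,\dots,m\}\sqcup\{\bar1,\dots,\bar n\}$ index the parts of $\mu$
and $\nu$. For subsets $S,T\subseteq N$ put
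\[
a_S=\sum_{i\in S}\mu_i,\qquad b_S=\sum_{\bar j\in S}\nu_j,\qquad
\det(S,T)=a_Sb_T-b_Sa_T .
\]
The \emph{energy} of $S$ is $a_S-b_S$, and we call $S$ \emph{positive} or
\emph{negative} when its energy is. The equations $a_S=b_S$, for
$S\neq\emptyset,N$, are the walls of the resonance arrangement. They cut the
cone $\{\mu_i,\nu_j>0,\ \sum\mu_i=\sum\nu_j\}$ into open \emph{chambers}.

As in \cite{J}, we assume throughout that $(\mu,\nu)$ lies in a chamber.
Thus every subset other than $\emptyset$ and $N$ is positive or negative.

\subsubsection{The main theorem}
Write $\varsigma(z)=e^{z/2}-e^{-z/2}$.

\begin{maintheorem}
Each chamber has a finite set $CP$ of commutation patterns, and quadratic
forms $Q^P_t$ in the parts, such that throughout the chamber
\[
H_{\mu,\nu}(z)=\frac{1}{\prod\mu_i\prod\nu_j}\,\frac{1}{\varsigma(dz)}
\sum_{P\in CP}\ \prod_{t=1}^{m+n-1}\varsigma\bigl(zQ^P_t\bigr).
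\]
\end{maintheorem}

The full statement, which specifies $CP$ and the $Q^P_t$, is Theorem
\ref{thm-main}. We deduce it from a sum over chains of negative sets
(Proposition \ref{prop-chain}). That sum also gives a formula in terms of
bipartite graphs (Corollary \ref{cor-graphs}). Neither of these two
expressions depends on an ordering of the parts.

\subsection{Technique of Proof}\label{sec-technique}

\subsubsection{Hurwitz numbers in terms of permutations}
The only result quoted in the proof is the classical description of covers
by their monodromy \cite{LZ,GJV}:
\begin{equation}\label{eq-monodromy}
H^r(\mu,\nu)=\frac{|\Aut\mu|\,|\Aut\nu|}{d!}\,
\#\{(\sigma,\tau_1,\dots,\tau_r)\}.
\end{equation}
Here $\Aut\mu$ is the group permuting equal parts of $\mu$. The tuples
consist of a permutation $\sigma$ of $d$ letters with cycle type $\nu$ and
transpositions $\tau_k$ such that $\tau_r\cdots\tau_1\sigma$ has cycle type
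$\mu$. They should also generate a transitive group, but in a chamber this
is automatic: an orbit is a union of cycles of $\sigma$ and a union of
cycles of $\tau_r\cdots\tau_1\sigma$, so it gives a subset of energy zero.
Both sides vanish unless $r=2g-2+m+n$ for an integer $g\geq0$.

\subsubsection{The two proofs}
The proof in \cite{J} passes from \eqref{eq-monodromy} to a sum over
irreducible characters. It uses the Murnaghan--Nakayama rule and
Frobenius's formula for the character of a transposition to move that sum to
the infinite wedge, following Okounkov \cite{O}. It then needs the
regularized operators $\mathcal{E}_r(z)$ of Okounkov and Pandharipande
\cite{OP}, their conjugation formula, and their commutators. After this the
algorithm can run.

We keep the algorithm and replace everything before it by two steps. First,
we extend the Hurwitz series to subsets of nonzero energy in two ways. One
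extension vanishes on negative sets and the other on positive sets.
Differentiating an exponential (Lemma \ref{lem-pde}) gives a linear relation
between them, and the vanishing makes this relation a triangular recursion.

Second, the solution of the recursion is a signed sum of terms $e^{zA}$,
where $A$ is the area enclosed by a lattice path and its chord. Exchanging
two consecutive steps of a path changes $A$ by a determinant. This is the
source of the factors $\varsigma(z\det)$ in Lemma \ref{lem-rules}.

\subsubsection{Earlier work}
The theorem and the algorithm are Johnson's. Shadrin, Spitz and Zvonkine
\cite{SSZ} extended his method to completed cycles, and Wang and Yang
\cite{WY} gave a different formula that also holds on the walls. Both papers
work in the infinite wedge. Cavalieri, Johnson and Markwig \cite{CJM} proved
piecewise polynomiality and wall crossing from cut-and-join, one genus at a
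time. Duchi, Poulalhon and Schaeffer \cite{DPS} obtained explicit genus zero
formulas by a bijection.

Our ingredients have precedents too. The cut-and-join operator is that of
Goulden and Jackson \cite{GJ}, and Lemma \ref{lem-cj} is standard. The
exponential in Lemma \ref{lem-pde} is the kernel of Bernstein's operator,
which adds a row to a Schur function \cite[Section I.5]{Mac}. That lemma
restates a known fact, namely how the added row changes the cut-and-join
eigenvalue. We check it directly. The two extensions are modeled on the wave
functions and triangular factorization of the Toda hierarchy \cite{UT},
whose Lax formalism for double Hurwitz numbers was worked out by Takasaki
\cite{T}.

The sum over chains has the form of Reineke's solution of the
Harder--Narasimhan recursion \cite[Theorem 5.1]{R}, for the bipartite quiver
with $\mu_i\nu_j$ arrows between $i$ and $\bar j$ and all dimensions equal
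to one. In quiver theory such sums are known to have expansions over trees
\cite{AP,AB,RSW} and over graphs \cite{MR}. We use none of these results,
and we do not know of an earlier identification of this sum with
$H_{\mu,\nu}(z)$.

\section{The cut-and-join operator}\label{sec-cj}

\subsection{Hurwitz numbers as coefficients}

We use real formal power series in $x_1,x_2,\dots$ and $y_1,y_2,\dots$,
where $x_k$ has bidegree $(k,0)$ and $y_k$ has bidegree $(0,k)$. Put
\[
\partial^x_k=k\frac{\partial}{\partial x_k},\qquad
W_x=\frac12\sum_{i,j\geq1}
\bigl(x_{i+j}\,\partial^x_i\partial^x_j+x_ix_j\,\partial^x_{i+j}\bigr),
\]
and define $\partial^y_k$ and $W_y$ in the same way. The operators $W_x$ and
$W_y$ commute and preserve bidegree. Each bidegree is finite dimensional, so
$e^{zW_x}$ and $e^{zW_y}$ are ordinary matrix exponentials. We take $z$ real
and nonzero, and write $q=e^z$.

For a series $F$ and a subset $S\subseteq N$, let
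\[
F_S=\Bigl(\prod_{i\in S}\partial^x_{\mu_i}
\prod_{\bar j\in S}\partial^y_{\nu_j}\Bigr)F\,\Big|_{x=y=0}.
\]
This number depends only on the part of $F$ of bidegree $(a_S,b_S)$.
Finally, set
\[
Z=\prod\mu_i\prod\nu_j\cdot H_{\mu,\nu}(z),\qquad
\Omega=\exp\sum_{k\geq1}\frac{x_ky_k}{k}.
\]

\begin{lemma}\label{lem-cj}
$Z=(e^{zW_x}\Omega)_N=(e^{zW_y}\Omega)_N$.
\end{lemma}

\begin{proof}
For a permutation $\sigma$, let $x_\sigma$ be the monomial with one factor
$x_k$ for each $k$-cycle. Multiply $\sigma$ by the transposition of an
ordered pair of distinct letters. Given a first cycle of length $i$ and a
second of length $j$, there are $ij$ pairs that join them. Given a cycle of
length $i+j$, there are $i+j$ pairs $(u,\sigma^i(u))$, and these cut it into
lengths $i$ and $j$. Each transposition arises from two ordered pairs, so
$\sum_\tau x_{\tau\sigma}=W_xx_\sigma$.

There are $d!/(|\Aut\nu|\prod\nu_j)$ permutations of type $\nu$. Hence
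\eqref{eq-monodromy} says that $\prod\mu_i\prod\nu_j\cdot H^r(\mu,\nu)$ is
$|\Aut\mu|\prod\mu_i$ times the coefficient of $\prod x_{\mu_i}$ in
$W_x^r\prod x_{\nu_j}$. Since $\partial^y_k\Omega=x_k\Omega$, this number is
$(W_x^r\Omega)_N$, which proves the first equality. The second holds because
\[
W_x\Omega=\frac12\sum_{i,j}(x_{i+j}y_iy_j+x_ix_jy_{i+j})\,\Omega=W_y\Omega.
\qedhere
\]
\end{proof}

\subsection{A differential equation}

Define
\[
h(x)=\exp\sum_{k\geq1}\frac{x_k}{k},\qquad
K=\frac{h(x)}{h(y)}\,\Omega=\exp\sum_{k\geq1}\frac{x_ky_k+x_k-y_k}{k}.
\]
Let $\Gamma$ be the operator that multiplies the part of bidegree $(a,b)$ by
\[
\gamma(a,b)=\binom a2+\binom b2-ab=\frac{(a-b)^2-(a+b)}{2}.
\]

\begin{lemma}\label{lem-pde}
$(W_x-W_y)K=\Gamma K$.
\end{lemma}

\begin{proof}
Put $X=\sum x_k$ and $Y=\sum y_k$. We have $\partial^x_kK=(y_k+1)K$ and
$\partial^y_kK=(x_k-1)K$, so
\begin{align*}
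2W_xK/K&=\sum_{i,j}\bigl[x_{i+j}(y_i+1)(y_j+1)+x_ix_j(y_{i+j}+1)\bigr],\\
2W_yK/K&=\sum_{i,j}\bigl[y_{i+j}(x_i-1)(x_j-1)+y_iy_j(x_{i+j}-1)\bigr].
\end{align*}
On subtracting, the cubic terms cancel and leave
\begin{equation}\label{eq-both}
X^2+Y^2+2\sum_{k\neq l}x_ky_l+\sum_k(k-1)(x_k-y_k).
\end{equation}
The derivations $D_x=\sum x_k\partial^x_k$ and $D_y=\sum y_k\partial^y_k$
multiply the part of bidegree $(a,b)$ by $a$ and by $b$. We have
$(D_x-D_y)K=(X+Y)K$, and
\begin{align*}
(D_x-D_y)^2K/K&=(X+Y)^2+\sum_kk(x_k-y_k),\\
(D_x+D_y)K/K&=2\sum_kx_ky_k+\sum_k(x_k-y_k).
\end{align*}
The difference of these two lines is $2\Gamma K/K$, and it also equals
\eqref{eq-both}.
\end{proof}

\subsection{The recursion}

The two extensions of the Hurwitz series are
\[
U=e^{zW_x}\bigl(h(x)\,\Omega\bigr),\qquad
L=e^{zW_y}\bigl(\Omega/h(y)\bigr).
\]
All terms of $\Omega$ have bidegree of the form $(a,a)$. The series $h(x)$
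and $1/h(y)$ have constant term $1$, and their other terms raise only the
first degree and only the second degree, respectively. With Lemma
\ref{lem-cj}, this gives
\begin{equation}\label{eq-support}
\begin{gathered}
U_S=0\text{ for negative }S,\qquad L_S=0\text{ for positive }S,\\
L_\emptyset=1,\qquad U_N=L_N=Z.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-rec}
Put $c_T=q^{\binom{b_T}{2}}L_T$. For every $S\subseteq N$,
\begin{equation}\label{eq-rec}
q^{a_Sb_S-\binom{a_S}{2}}\,U_S=\sum_{T\subseteq S}q^{a_S(b_S-b_T)}\,c_T .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-pde}, $W_x-W_y$ multiplies the part of $K$ of bidegree
$(a,b)$ by $\gamma(a,b)$. Therefore $e^{zW_x}K=q^\Gamma e^{zW_y}K$. Now
$W_x$ treats $h(y)$ as a constant, and $W_y$ treats $h(x)$ as a constant, so
this equation reads
\[
U=h(y)\cdot q^{\Gamma}\bigl(h(x)L\bigr).
\]
Write $S=I\sqcup J$, where $J$ consists of the barred elements. Since
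$\partial^y_kh(y)=h(y)$ and $\partial^x_kh(x)=h(x)$, the product rule gives
\[
U_S=\sum_{J'\subseteq J}q^{\gamma(a_S,b_{J'})}\bigl(h(x)L\bigr)_{I\sqcup J'}
=\sum_{J'\subseteq J}\sum_{I'\subseteq I}
q^{\gamma(a_S,b_{J'})}L_{I'\sqcup J'} .
\]
Set $T=I'\sqcup J'$ and multiply by $q^{a_Sb_S-\binom{a_S}{2}}$.
\end{proof}

\section{The main formula}\label{sec-main}

\subsection{Chains and words}

\subsubsection{Solving the recursion}
By \eqref{eq-support}, we have $c_\emptyset=1$, and $c_S=0$ for positive
$S$. For negative $S$ the left side of \eqref{eq-rec} is zero, so
\begin{equation}\label{eq-neg}
c_S=-\sum_{T\subsetneq S}q^{a_S(b_S-b_T)}\,c_T .
\end{equation}
For $S=N$ the left side of \eqref{eq-rec} is $q^{(d^2+d)/2}Z$, and the term
$T=N$ on the right is $q^{(d^2-d)/2}Z$. Subtracting it gives
\begin{equation}\label{eq-top}
q^{d^2/2}\,\varsigma(dz)\,Z=\sum_{T\subsetneq N}q^{a_N(b_N-b_T)}\,c_T .
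\end{equation}

By a \emph{chain} $C$ we mean a sequence
$\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_s=N$, with $s\geq1$,
in which $S_1,\dots,S_{s-1}$ are negative. Its sign is
$\varepsilon(C)=(-1)^{s-1}$. Substituting \eqref{eq-neg} repeatedly into
\eqref{eq-top}, until only $c_\emptyset$ remains, proves the following.

\begin{proposition}\label{prop-chain}
\[
\varsigma(dz)\,Z=q^{-d^2/2}\sum_C\varepsilon(C)
\prod_{t=1}^{s}q^{\,a_{S_t}(b_{S_t}-b_{S_{t-1}})} .
\]
\end{proposition}

\subsubsection{Words}
A \emph{word} is a list $w=(B_1,\dots,B_k)$ of disjoint nonempty sets,
called \emph{blocks}, whose union is $N$. Its \emph{area} is
\[
A(w)=\frac12\sum_{i<j}\det(B_i,B_j).
\]
This is the signed area between the path with steps $(a_{B_i},b_{B_i})$ and
the chord from $(0,0)$ to $(d,d)$.

A chain $C$ is \emph{adapted} to $w$ if each $S_t$ is a union of blocks of
$w$. In that case we sort $w$ into a new word $w^C$. First come the blocks
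in $S_1$, then those in $S_2\setminus S_1$, and so on, each group keeping
the order it had in $w$.

\begin{definition}
$\displaystyle\Phi(w)=\sum_{C\text{ adapted to }w}\varepsilon(C)\,q^{A(w^C)}$.
\end{definition}

\begin{lemma}\label{lem-rules}
Let $w_0=(\{1\},\dots,\{m\},\{\bar1\},\dots,\{\bar n\})$.
\begin{enumerate}
\item[(a)] $\Phi(w_0)=\varsigma(dz)Z$, and the one-block word has
$\Phi(N)=1$.
\item[(b)] If the last block of $w$ is positive, then $\Phi(w)=0$.
\item[(c)] For adjacent blocks $B$ and $B'$, with the other blocks held
fixed,
\begin{multline*}
\Phi(\dots,B,B',\dots)=\Phi(\dots,B',B,\dots)\\
+\varsigma\bigl(z\det(B,B')\bigr)\,\Phi(\dots,B\cup B',\dots).
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every chain is adapted to $w_0$. The pair $i,\bar j$ contributes
$\mu_i\nu_j/2$ to $A(w_0^C)$ if $i$ comes first, and $-\mu_i\nu_j/2$
otherwise. Other pairs contribute nothing. If
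$\bar j\in S_t\setminus S_{t-1}$, then $i$ comes first exactly when
$i\in S_t$. Hence
\[
A(w_0^C)=\sum_ta_{S_t}(b_{S_t}-b_{S_{t-1}})-\frac{d^2}{2},
\]
and Proposition \ref{prop-chain} applies. The word $(N)$ has area zero, and
its only adapted chain is $\emptyset\subsetneq N$.

(b) Let $B$ be the last block. In an adapted chain, let $S_t$ be the first
member containing $B$. Its energy is at most zero, so $S_t\setminus B$ is
negative. Also $S_{t-1}\subseteq S_t\setminus B\subsetneq S_t$. Delete
$S_t\setminus B$ from the chain if it is present, and insert it otherwise.
The first member containing $B$ is unchanged, so this is an involution on
adapted chains, and it reverses signs. It does not change $w^C$, because $B$
is the last block of its group. Thus the terms cancel in pairs.

(c) The first two words have the same adapted chains. If a chain puts $B$
and $B'$ in different groups, it sorts both words into the same word, and so
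contributes equally to both. The remaining chains are exactly those adapted
to the third word. For such a chain, $B$ and $B'$ are still adjacent after
sorting. By bilinearity of the determinant, the three sorted words have
areas
\[
A+\tfrac12\det(B,B'),\qquad A-\tfrac12\det(B,B'),\qquad A
\]
for some number $A$. The first two powers of $q$ therefore differ by
$\varsigma(z\det(B,B'))\,q^A$.
\end{proof}

\subsection{The algorithm}

We now recall the algorithm of \cite{J}. Our block $I\sqcup J$ stands for
the symbol $\mathcal{E}(I,J)$ there.

\subsubsection{Inductive step}
Start from $w_0$. In a word with at least two blocks, the energies are
nonzero and sum to zero, so there is a rightmost positive block $B$. If $B$
is the last block, the run \emph{fails}. Otherwise the next block $B'$ is
negative, and the run branches. Either we swap $B$ and $B'$ (Johnson's
passing term), or we merge them into $B\cup B'$ (his canceling term). A run
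\emph{succeeds} when it reaches the word $(N)$.

\subsubsection{Termination}
A merge shortens the word. A swap keeps its length and lowers the number of
pairs in which a positive block precedes a negative one. So the branching
process is finite, and each successful run makes exactly $m+n-1$ merges.

\begin{definition}
The \emph{commutation pattern} $P$ of a successful run is the list of pairs
$(B^P_t,B'^P_t)$, $1\leq t\leq m+n-1$, that it merges. The set of these
patterns is $CP(\mu,\nu)$.
\end{definition}

Every merged pair has $a_B>b_B\geq0$ and $b_{B'}>a_{B'}\geq0$, and hence
$\det(B,B')>0$. The successful runs are therefore exactly the nonvanishing
terms of \cite{J}, and $CP(\mu,\nu)$ is the set defined there.

Distinct successful runs have distinct patterns. Indeed, where two runs
first differ, one merges a pair $(B,B')$ and the other swaps it. The second
run can never merge this pair later, since no swap carries a negative block
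to the right of a positive one.

\begin{theorem}[Johnson]\label{thm-main}
Let $(\mu,\nu)$ lie in a chamber, with the parts in any order. The set
$CP(\mu,\nu)$ is finite and depends only on the chamber, and
\[
H_{\mu,\nu}(z)=\frac{1}{\prod\mu_i\prod\nu_j}\,\frac{1}{\varsigma(dz)}
\sum_{P\in CP(\mu,\nu)}\ \prod_{t=1}^{m+n-1}
\varsigma\bigl(z\det(B^P_t,B'^P_t)\bigr).
\]
\end{theorem}

\begin{proof}
The algorithm consults only the signs of energies, and these are constant on
a chamber. Expand $\Phi(w_0)=\varsigma(dz)Z$ by Lemma \ref{lem-rules}(c) at
every branching. Failed runs contribute zero, by (b). Each successful run
contributes the product of the factors from its merges, because $\Phi(N)=1$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\mu=(d)$. The negative sets are the nonempty sets $J$ of barred
elements, and \eqref{eq-neg} gives $c_J=(-1)^{|J|}$. The right side of
\eqref{eq-top} is then $\prod_j(q^{d\nu_j}-1)$. We recover the one part
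formula of \cite{GJV}:
\[
H_{(d),\nu}(z)=\frac{1}{d\prod\nu_j}\,
\frac{\prod_j\varsigma(d\nu_jz)}{\varsigma(dz)}.
\]
\end{example}

\begin{example}
Let $\mu=(1,3)$ and $\nu=(2,2)$. There are seven negative sets, and
\eqref{eq-neg} gives
\begin{gather*}
c_{\{\bar j\}}=-1,\qquad c_{\{\bar1,\bar2\}}=1,\qquad
c_{\{1,\bar j\}}=1-q^2,\\
c_{\{1,\bar1,\bar2\}}=q^4-1,\qquad c_{\{2,\bar1,\bar2\}}=-(q^6-1)^2 .
\end{gather*}
The right side of \eqref{eq-top} is
\[
q^{16}-2q^{10}+q^4-(q^6-1)^2=(q^6-1)^2(q^4-1).
\]
The algorithm has a single successful run, with determinants $6$, $6$ and
$4$. Both calculations give $H_{\mu,\nu}(z)=\varsigma(6z)^2/12$.
\end{example}

\section{Consequences}\label{sec-cons}

\subsection{Strong Piecewise Polynomiality}

We recall Johnson's deduction of this property, which now also has a proof
free of representation theory.

\begin{corollary}[\cite{J}]
Suppose $m+n>2$. On each chamber,
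$H^{2g-2+m+n}(\mu,\nu)=\sum_{k=0}^g(-1)^kP_{g,k}(\mu,\nu)$, where $P_{g,k}$
is a homogeneous polynomial of degree $4g-3+m+n-2k$ that is positive on the
chamber.
\end{corollary}

\begin{proof}
Put $\SSS(z)=\varsigma(z)/z$. A pattern with determinants $Q_t>0$
contributes
\[
z^{m+n-2}\cdot\frac{\prod Q_t}{d\prod\mu_i\prod\nu_j}\cdot
\frac{\prod\SSS(zQ_t)}{\SSS(dz)}.
\]
The merge that absorbs the block $\{i\}$ has determinant divisible by
$\mu_i$. The one that absorbs $\{\bar j\}$ has determinant divisible by
$\nu_j$. The last merge has determinant $d(a_B-b_B)$. A merge playing two of
these roles has determinant $\mu_i\nu_j$, $d\mu_i$ or $d\nu_j$, and none
plays three. So the middle factor is a homogeneous polynomial of degree
$m+n-3$, positive on the chamber. The series $\SSS$ and $1/\SSS$ are even,
with positive and alternating coefficients respectively. The term $z^{2k}$
of $1/\SSS(dz)$ thus produces $(-1)^kP_{g,k}$.
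\end{proof}

\subsection{A sum over graphs}

The signs in Proposition \ref{prop-chain} can also be removed without
ordering the parts. Let $G$ be a simple graph on $N$ whose edges all have
the form $i\bar j$. Call a set \emph{closed} if it contains every neighbor
of each of its barred elements. Call $G$ a \emph{Hall graph} if no closed
set is negative. This is the weighted form of the marriage condition.

\begin{corollary}\label{cor-graphs}
\[
H_{\mu,\nu}(z)=\frac{1}{\prod\mu_i\prod\nu_j}\,
\frac{e^{-d^2z/2}}{\varsigma(dz)}
\sum_{G\text{ Hall}}\ \prod_{i\bar j\in G}\bigl(e^{z\mu_i\nu_j}-1\bigr).
\]
\end{corollary}

\begin{proof}
The product attached to a chain in Proposition \ref{prop-chain} is
$\prod q^{\mu_i\nu_j}$, taken over the pairs such that every member
containing $\bar j$ contains $i$. Expanding each factor as
$1+(q^{\mu_i\nu_j}-1)$ gives a sum over the graphs for which all members are
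closed. So the coefficient of $G$ is $\sum\varepsilon(C)$, taken over the
chains of closed sets. For a Hall graph it equals $1$.

For any other $G$ we show that it is zero, by the usual proof of Weisner's
theorem on M\"obius functions. Let $\mathcal{P}$ consist of $\emptyset$ and
the negative closed sets. For $T\in\mathcal{P}$, let $f(T)$ be the
contribution of the chains with $S_{s-1}=T$. Then
$\sum_{T\subseteq R}f(T)=0$ for every nonempty $R\in\mathcal{P}$.

Choose a closed set $M$ of least energy; it is negative. Unions and
intersections of closed sets are closed. Since $T\cap M$ has at least the
energy of $M$, the union $T\cup M$ has at most the energy of $T$. It follows
that $T\cup M\in\mathcal{P}$ for all $T\in\mathcal{P}$. For
$M\subseteq R\in\mathcal{P}$ put $f'(R)=\sum_{T\cup M=R}f(T)$. Then
\[
\sum_{M\subseteq R'\subseteq R}f'(R')=\sum_{T\subseteq R}f(T)=0,
\]
with both sums taken in $\mathcal{P}$. By induction $f'$ vanishes, and so
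$\sum_Tf(T)=\sum_Rf'(R)=0$.
\end{proof}

\end{document}
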